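\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\SR}{\mathcal{SR}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sm}{sum}
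\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title[The Levi problem on slice cones]{The Levi problem for slice regular functions\\ on arbitrary slice cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Levi problem of slice analysis asks for a geometric description of the domains of slice regularity. Over the quaternions the answer is known to be a symmetry along paths issuing from the real axis. In this paper we solve the problem in one variable on every slice cone, and hence over the sedenions, all Cayley--Dickson algebras, Clifford algebras and real alternative $*$-algebras. We show that four properties of a slice-open set are equivalent: being the domain of existence of one function, being a domain of slice regularity, being slice regularly convex, and being saturated. The last property involves only paths and linear algebra. We also determine all the paths along which analytic continuation is forced, and we deduce a Behnke--Stein theorem. The quaternionic answer remains valid for octonions and for slice monogenic functions, but it fails from the sedenions on. For sedenions, no bounded number of slices suffices to recognize a domain of slice regularity. The main tool is an existence theorem for holomorphic realizations of sheaves of vector spaces with unique continuation.
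\end{abstract}

\maketitle

\section{Introduction}

Slice regular functions of a quaternionic variable were introduced by Gentili and Struppa \cite{GS07}. They are the functions which are holomorphic on each complex plane $\CC_I=\R+\R I$, $I^2=-1$. Versions of the theory exist for Clifford algebras \cite{CSS09}, octonions \cite{GS10} and real alternative $*$-algebras \cite{GP11}. Dou, Ren and Sabadini \cite{DRS-cone} observed that the definition only needs a set of complex structures on a real vector space. The union of the corresponding planes is called a slice cone. This setting also includes non-alternative algebras, such as the algebra $\fS$ of sedenions.

The convergence set of a $*$-power series need not be open in the Euclidean sense \cite{GSt12}, and this led to the slice topology \cite{DRS-ext}. Since the planes $\CC_I$ share the real axis, the restrictions of a function to different planes are not independent, and one of them may be forced to extend by the others. Thus a Hartogs phenomenon occurs already in one variable. The problem of characterizing the sets where it does not occur, the domains of slice regularity, was raised in \cite{DRS-ext}. It is the counterpart of the Levi problem in several complex variables. For extension results on Euclidean domains of quaternions, see \cite{GhSt}.

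Dou, Jin, Ren and Sabadini \cite{DJRS-exist} solved the problem for quaternions, together with an analog of the Cartan--Thullen theorem \cite{CT}. A slice-open set $\Omega\subset\mathbb H$ is a domain of slice regularity if and only if it is $2$-path-symmetric: a path issuing from $\R$ which lifts to $\Omega$ for two imaginary units lifts for all of them. Their proof shows that such a domain has only countably many exceptional slices, and glues these into one Riemann domain over $\CC$.

When the difference of two imaginary units can be a zero divisor, two slices may share only a part of the function. Necessary conditions and examples in this setting were given in \cite[Section 7]{DJRS-new}. For sedenions, the same authors \cite{DJRS-sed} classified the hyper-solutions, computed the convergence domains of $*$-power series, and showed that $\sigma$-balls and hyper-$\sigma$-balls are domains of slice regularity. A hyper-$\sigma$-ball can already have uncountably many exceptional slices. To our knowledge, the literature contains no characterization beyond the quaternions.

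We give a characterization which is valid on every slice cone, with no assumption on the slice-open set; see Theorem \ref{thm-main}. At a real point, the restrictions of a function to the various slices satisfy evident linear relations. Relations can be added, and they can be carried along paths. We call a set saturated if these operations never express the function on one slice through slices which reach farther. We prove that the saturated sets are exactly the domains of slice regularity, and that each of them is the domain of existence of a single function. Hence the notion is topological, and it is preserved by increasing unions, as in the theorem of Behnke and Stein \cite{BS}. For sets with convex slices, and for cones in which differences of units are invertible, saturation takes a simple explicit form. One might expect the natural generalization of $2$-path-symmetry to be sufficient on every cone. Theorem \ref{thm-sed} shows that it is not, and that over the sedenions the obstruction may involve arbitrarily many slices.

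The difficulty is to construct functions. We need holomorphic functions on infinitely many arbitrary open subsets of $\CC$, subject to infinitely many linear relations, and with no unexpected continuation. We encode the relations in a sheaf of vector spaces, whose stalks may have infinite dimension, and we prove an existence theorem for such sheaves, Theorem \ref{thm-sheaf}. Its proof uses H\"ormander's weighted estimate \cite{Hor} and the duality approach to Runge's theorem due to Malgrange \cite{Mal}. The main new step is Proposition \ref{pr-hull}, which replaces the operation of filling the holes of a compact set.

The plan is the following. Section \ref{sc-main} contains the definitions and the statements. In Section \ref{sc-rel} we establish elementary properties of slice-relations, and in Section \ref{sc-sat} we study saturated sets. In Section \ref{sc-junction} we construct the counterexamples, using closed chains of sedenionic hyper-solutions. Section \ref{sc-sheaf}, which is independent of the previous ones, treats sheaves with unique continuation. The main results are proved in Section \ref{sc-proof}.

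\section{Main results}\label{sc-main}

We work in the setting of \cite{DRS-cone}. Let $V\neq\{0\}$ be a finite-dimensional normed real vector space. Let $\cC\subset\{I\in\End(V):I^2=-1\}$ be any non-empty set with $\cC=-\cC$. The \emph{slice cone} of $\cC$ is
\[
\cW_\cC:=\bigcup_{I\in\cC}\CC_I,\qquad \CC_I:=\R+\R I .
\]
The planes $\CC_I$ are the \emph{slices}, and $\CC_I\cap\CC_J=\R$ when $J\ne\pm I$. For $z=x+yi\in\CC$ we write $z^I:=x+yI$. We define in the same way $U^I$ for $U\subset\CC$, and $\gamma^I$ for a path $\gamma:[0,1]\to\CC$. Given $\Omega\subset\cW_\cC$, set
\[
D_I:=\{z\in\CC:z^I\in\Omega\},\quad
\cC(z):=\{I\in\cC:z^I\in\Omega\},\quad
\cC(\gamma):=\{I\in\cC:\gamma^I\subset\Omega\}.
\]
Then $D_{-I}=\{\bar z:z\in D_I\}$ and $D_I\cap\R=\Omega\cap\R$. The set $\Omega$ is \emph{slice-open} if every $D_I$ is open. This defines the slice topology, and a non-empty connected slice-open set is called an \emph{st-domain}. If $\varnothing\ne\cC'=-\cC'\subset\cC$, we call $\Omega\cap\cW_{\cC'}$ the \emph{trace} of $\Omega$ on the subcone $\cW_{\cC'}$, and we regard it as a subset of that subcone.

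A function $f:\Omega\to V$ on a slice-open set is \emph{slice regular} if, for each $I\in\cC$, the function $f_I(z):=f(z^I)$ is real differentiable and $(\partial_x+I\partial_y)f_I=0$ on $D_I$. We write $f\in\SR(\Omega)$.

\begin{example}
Let $V$ be an algebra and let $L_s$ be the left multiplication by $s$.
\begin{enumerate}[\upshape (i)]
\item For the Cayley--Dickson algebra $A_r$, $r\geq1$, one takes $\cC_{A_r}=\{L_s:L_s^2=-1\}$. Here $A_2=\mathbb H$, $A_3=\mathbb O$ and $A_4=\fS$.
\item For a real alternative $*$-algebra, the $L_s$ with $s^2=-1$ and $s^c=-s$ give the quadratic cone of \cite{GP11}. This applies to the Clifford algebra $\R_r$ with Clifford conjugation.
\item For $\R_r$, the $L_s$ with $s$ a unit vector of $\R^r$ give the slice monogenic functions of \cite{CSS09}.
\end{enumerate}
\end{example}

The following notions come from \cite{DRS-ext,DJRS-exist}; we have only adapted the class of test sets $K$.

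\begin{defn}\label{df-dom}
Let $\Omega$ be slice-open and $\mathcal A\subset\SR(\Omega)$. We call $\Omega$ the \emph{domain of existence} of $\mathcal A$ if there are no slice-open sets $\Omega_1,\Omega_2$ such that $\varnothing\ne\Omega_1\subset\Omega\cap\Omega_2$, the set $\Omega_2$ is connected and not contained in $\Omega$, and each $f\in\mathcal A$ agrees on $\Omega_1$ with some $\widetilde f\in\SR(\Omega_2)$. If this holds for $\mathcal A=\SR(\Omega)$, then $\Omega$ is a \emph{domain of slice regularity}.

We call $\Omega$ \emph{slice regularly convex} if, whenever $K\subset\Omega$ is a finite union of compact subsets of slices, the hull
\[
\widehat K:=\Big\{q\in\Omega:\ \exists\, C_q>0\ \ \forall f\in\SR(\Omega),\ |f(q)|\le C_q\sup_K|f|\Big\}
\]
meets each $\CC_I$ in a relatively compact subset of $\Omega\cap\CC_I$.
\end{defn}

We turn to geometry. As in \cite{DJRS-sed}, for $I\in\cC$ and $S\subset\cC$ let
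\[
\begin{aligned}
\ker(1,I)&:=\{(a,b)\in V^2:a+Ib=0\},\\
\cC^{\ker}(S)&:=\Big\{I\in\cC:\ker(1,I)\supset\bigcap_{J\in S}\ker(1,J)\Big\}.
\end{aligned}
\]

\begin{defn}
A set $S\subset\cC$ is a \emph{flat} if $\cC^{\ker}(S)=S$. A slice-open set $\Omega$ is \emph{path-symmetric} if $\cC(\gamma)$ is a flat for every path $\gamma$ with $\gamma(0)\in\R$.
\end{defn}

\begin{example}\label{ex-flats}
If $I-J$ is invertible for all $I\neq J$ in $\cC$, the flats are $\varnothing$, the points and $\cC$. In this case path-symmetry is $2$-path-symmetry. For sedenions there is exactly one more type of flat, namely the closed curves $\cC^{\ker}(\{I,J\})$, where $I\ne J$ and $I-J$ is a zero divisor. Such pairs $(I,J)$ are hyper-solutions; see \cite[Proposition 4.9 and Corollary 4.11]{DJRS-sed}.
\end{example}

We need an analog of $\cC^{\ker}$ at non-real points. The complex dual of $(V,I)$ is
\[
\Lambda_I:=\{\lambda\in\Hom_\R(V,\CC):\lambda\circ I=i\lambda\}.
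\]
For $S\subset\cC$, let $\Lambda(S):=\bigoplus_{I\in S}\Lambda_I\subset\Lambda(\cC)$ be the \emph{external} direct sum. Its elements are the finitely supported families $\rho=(\rho_I)$, and we regard each $\Lambda_I$ as a summand. Put
\[
\sm\rho:=\sum_I\rho_I\in\Hom_\R(V,\CC),\qquad
D_\rho:=\bigcap_{\rho_I\neq0}D_I,\qquad
\rho[f]:=\sum_I\rho_I\circ f_I,
\]
with $D_0=\CC$. A function $f$ is slice regular if and only if $\lambda\circ f_I$ is holomorphic for all $I\in\cC$ and $\lambda\in\Lambda_I$. In that case $\rho[f]$ is holomorphic on $D_\rho$.

\begin{defn}\label{df-sat}
Let $\Omega$ be slice-open. Let $(\cR_z)_{z\in\CC}$ be the smallest family of vector subspaces $\cR_z\subset\Lambda(\cC(z))$ such that:
\begin{enumerate}
\item[(R1)] if $x\in\Omega\cap\R$ and $\sm\rho=0$, then $\rho\in\cR_x$;
\item[(R2)] if $\rho\in\cR_z$ and a path in $D_\rho$ joins $z$ to $w$, then $\rho\in\cR_w$.
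\end{enumerate}
The elements of $\cR_z$ are the \emph{slice-relations} at $z$. For $S\subset\cC$ put
\[
[S]_z:=\{I\in\cC(z):\Lambda_I\subset\cR_z+\Lambda(S)\}.
\]
We call $\Omega$ \emph{saturated} if
\begin{equation}\label{eq-sat}
[\cC(\gamma)]_{\gamma(0)}=\cC(\gamma)\qquad\text{for every path }\gamma\text{ in }\CC .
\end{equation}
\end{defn}

\begin{rmk}
No function occurs in Definition \ref{df-sat}. A slice-relation $\rho$ stands for the identity $\rho[f]=0$. Adding two relations may cancel a slice, and the sum can then travel farther than either term. By Proposition \ref{pr-rel}(i) below, condition \eqref{eq-sat} for paths with $\gamma(0)\in\R$ is precisely path-symmetry.
\end{rmk}

\begin{thm}\label{thm-main}
Let $\Omega$ be a slice-open subset of an arbitrary slice cone. The following statements are equivalent:
\begin{enumerate}[\upshape (i)]
\item $\Omega$ is the domain of existence of a single slice regular function;
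\item $\Omega$ is a domain of slice regularity;
\item $\Omega$ is slice regularly convex;
\item $\Omega$ is saturated.
\end{enumerate}
\end{thm}

For a set which is not saturated, the next theorem says exactly how far the functions extend.

\begin{thm}\label{thm-cont}
For every slice-open set $\Omega$ there is $f\in\SR(\Omega)$ such that, for all $I\in\cC$ and all paths $\gamma$ with $\gamma(0)\in D_I$, the following statements are equivalent:
\begin{enumerate}[\upshape (a)]
\item $g_I$ continues analytically along $\gamma$ for every $g\in\SR(\Omega)$;
\item $f_I$ continues analytically along $\gamma$;
\item for each $\lambda\in\Lambda_I$ there are $0=t_0<\dots<t_k=1$ and $\rho^0,\dots,\rho^k\in\Lambda(\cC)$ with $\rho^0=\lambda$ and
\[
\gamma([t_{l-1},t_l])\subset D_{\rho^l},\qquad \rho^l-\rho^{l-1}\in\cR_{\gamma(t_{l-1})},\qquad l=1,\dots,k.
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-perm}
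On every slice cone the following statements hold.
\begin{enumerate}[\upshape (i)]
\item An increasing union of domains of slice regularity is a domain of slice regularity.
\item A slice-open set is a domain of slice regularity if and only if so is its trace on each subcone with finitely many slices.
\item If $\Omega$ is a domain of slice regularity and $h$ is a homeomorphism of $\CC$ commuting with conjugation, then $\{h(z)^I:z^I\in\Omega\}$ is a domain of slice regularity.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor-expl}
Let $\Omega$ be slice-open.
\begin{enumerate}[\upshape (i)]
\item If every $\cC(z)$ is a flat, then $\Omega$ is a domain of slice regularity. The converse holds if each component of each finite intersection of the sets $D_I$ meets $\R$, for example if the $D_I$ are convex and $\Omega\cap\R\ne\varnothing$.
\item If any two flats are nested or disjoint, then $\Omega$ is a domain of slice regularity if and only if it is path-symmetric.
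\end{enumerate}
\end{cor}

Part (i) applies to sedenionic $\sigma$-balls and hyper-$\sigma$-balls, and to their intersections, which are the convergence domains found in \cite{DJRS-sed}. By Example \ref{ex-flats}, part (ii) recovers the quaternionic characterization of \cite{DJRS-exist}, and extends it to octonions and to slice monogenic functions. In general, no such simplification is possible.

\begin{thm}\label{thm-sed}
\begin{enumerate}[\upshape (i)]
\item For each $m\geq1$ there is a path-symmetric st-domain in the slice cone of $\fS$ which is not a domain of slice regularity, although its trace on every subcone with at most $m$ slices is one.
\item Path-symmetry characterizes the domains of slice regularity in the slice cone of $A_r$ if and only if $r\le3$. It characterizes them in the quadratic cone of $\R_r$ if and only if $r\le2$.
\end{enumerate}
\end{thm}

\section{Some properties of slice-relations}\label{sc-rel}

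This section collects the linear algebra used later. For $S\subset\cC$ put
\[
\cN(S):=\{\rho\in\Lambda(S):\sm\rho=0\}.
\]
The linear functionals on $\Lambda(S)$ are the maps $\rho\mapsto\sum_K\rho_K(v_K)$, where $(v_K)_{K\in S}$ is any family in $V$.

\begin{prop}\label{pr-dual}
Let $S\subset\cC$ and $I\in\cC$.
\begin{enumerate}[\upshape (i)]
\item $I\in\cC^{\ker}(S)$ if and only if $\Lambda_I\subset\sm\Lambda(S)$ in $\Hom_\R(V,\CC)$.
\item A family $(v_K)_{K\in S}$ annihilates $\cN(S)$ if and only if there are $a,b\in V$ with $v_K=a+Kb$ for all $K\in S$.
\end{enumerate}
\end{prop}

\begin{proof}
The complex dual of $\Hom_\R(V,\CC)$ is $V^2$, where $(a,b)$ acts by $\lambda\mapsto\lambda(a)+i\lambda(b)$. On $\Lambda_K$ this functional is $\lambda\mapsto\lambda(a+Kb)$. Hence $\ker(1,K)$ is the annihilator of $\Lambda_K$, which gives (i). A functional on $\Lambda(S)$ vanishes on $\cN(S)$ exactly when it factors through $\sm$, which gives (ii).
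\end{proof}

In particular $\varnothing$ and the points of $\cC$ are flats, and chains of flats have bounded length. Intersections of flats are flats, and if $S$ is a flat then so is $-S$.

For $\rho\in\Lambda(\cC)$ define $\bar\rho$ by $(\bar\rho)_I:=\overline{\rho_{-I}}$. Then $D_{\bar\rho}=\{\bar z:z\in D_\rho\}$.

\begin{prop}\label{pr-rel}
Let $\Omega$ be slice-open and $z\in\CC$.
\begin{enumerate}[\upshape (i)]
\item $\cR_z\subset\cN(\cC(z))$ and $[S]_z\subset\cC^{\ker}(S)$, with equalities when $z\in\Omega\cap\R$.
\item If $\rho\in\cR_z$ and $f\in\SR(\Omega)$, then $\rho[f]=0$ near $z$.
\item If $\rho\in\cR_z$, then $\bar\rho\in\cR_{\bar z}$.
\item Every slice-relation of a slice-open subset of $\Omega$, or of a trace of $\Omega$, is a slice-relation of $\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
The slice-relations are obtained from those in (R1) by finitely many linear combinations and applications of (R2). Each assertion follows by induction on the number of these steps, together with Proposition \ref{pr-dual}(i) in the case of (i). For (ii), note that $\rho[f]=(\sm\rho)\circ f$ on $\Omega\cap\R$, and use the identity theorem.
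\end{proof}

\begin{prop}\label{pr-exit}
Let $I\in[\cC(\gamma)]_{\gamma(0)}\setminus\cC(\gamma)$, and let $t_0>0$ be the first time with $\gamma(t_0)\notin D_I$. Then $\gamma(t_0)\notin\R$, and there is a linear map $\Lambda_I\to\Lambda(\cC(\gamma))$, $\lambda\mapsto\rho^\lambda$, such that
\[
\lambda-\rho^\lambda\in\cR_{\gamma(t)}\qquad\text{for all }\lambda\in\Lambda_I,\ t<t_0.
\]
\end{prop}

\begin{proof}
The map exists for $t=0$ by definition, and (R2) gives the relation for $t<t_0$. Since $\sm\rho^\lambda=\lambda$, there is some $J\in\cC(\gamma)$. Then $\gamma(t_0)\in D_J\setminus D_I$, and this set contains no real point.
\end{proof}

\section{Saturated sets}\label{sc-sat}

Here we prove Corollaries \ref{cor-perm} and \ref{cor-expl} with ``saturated'' in place of ``domain of slice regularity''.

\begin{prop}\label{pr-perm}
Saturation is preserved by increasing unions and by homeomorphisms of $\CC$ commuting with conjugation. A slice-open set is saturated if and only if its traces on all subcones with finitely many slices are saturated.
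\end{prop}

\begin{proof}
Such a homeomorphism preserves $\R$, and it transports all the data in Definition \ref{df-sat}. Traces of a saturated set are saturated by Proposition \ref{pr-rel}(iv).

Suppose that $\Omega$ is not saturated. Take $I$, $\gamma$ and the relations $\lambda-\rho^\lambda\in\cR_{\gamma(0)}$ of Proposition \ref{pr-exit}, for $\lambda$ in a basis of $\Lambda_I$. These relations are obtained in finitely many steps. The steps, and the inclusions $\gamma\subset D_{\rho^\lambda}$, use only finitely many $J\in\cC$ and a compact subset of each $D_J$. Hence \eqref{eq-sat} already fails for a trace on finitely many slices. If $\Omega$ is an increasing union of slice-open sets, it also fails for one of them.
\end{proof}

\begin{prop}\label{pr-fibre}
If every $\cC(z)$ is a flat, then $\Omega$ is saturated. The converse holds if each component of each finite intersection of the sets $D_I$ meets $\R$.
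\end{prop}

\begin{proof}
If every $\cC(z)$ is a flat, then so is $\cC(\gamma)=\bigcap_t\cC(\gamma(t))$, and \eqref{eq-sat} follows from Proposition \ref{pr-rel}(i). Conversely, let $I\in\cC^{\ker}(\cC(z))$. Then $I\in\cC^{\ker}(S)$ for a finite set $S\subset\cC(z)$. Choose a path $\gamma$ in $\bigcap_{J\in S}D_J$ from a real point to $z$. A saturated set is path-symmetric, so $\cC(\gamma)$ is a flat containing $S$. Hence $I\in\cC(\gamma)\subset\cC(z)$.
\end{proof}

\begin{prop}\label{pr-nested}
If any two flats are nested or disjoint, then every path-symmetric slice-open set is saturated.
\end{prop}

\begin{proof}
Let $\mathcal P_z$ be the family of the flats $\cC(\gamma)$, where $\gamma$ runs from a real point to $z$. Each member lies in a maximal member, and the maximal members are disjoint. Thus
\[
\cR'_z:=\sum_{S\in\mathcal P_z}\cN(S)=\bigoplus_{S\in\mathcal P_z\text{ maximal}}\cN(S).
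\]
This family satisfies (R1). Let $\rho\in\cR'_z$ and let $\delta$ be a path in $D_\rho$ from $z$ to $w$. The component of $\rho$ in a summand $\cN(\cC(\gamma))$ is supported in $\cC(\gamma)\cap\cC(\delta)=\cC(\gamma\delta)$, so it lies in $\cR'_w$. Hence (R2) holds, and $\cR_z\subset\cR'_z$.

Now let $\delta$ be any path with $\delta(0)=z$, and suppose that $I\in[\cC(\delta)]_z\setminus\cC(\delta)$. For $0\neq\lambda\in\Lambda_I$ there is $\rho\in\Lambda(\cC(\delta))$ with $\lambda-\rho\in\cR'_z$. So $I$ belongs to a maximal member $\cC(\gamma)$ of $\mathcal P_z$, which is unique. The part of $\lambda-\rho$ supported in $\cC(\gamma)$ has sum zero, so $\lambda\in\sm\Lambda(\cC(\gamma\delta))$. Since $\cC(\gamma\delta)$ is a flat, we get $I\in\cC(\gamma\delta)\subset\cC(\delta)$, a contradiction.
\end{proof}

\section{Junction sets and hyper-solutions in sedenions}\label{sc-junction}

We construct path-symmetric sets which are not saturated. The idea is to let several flats reach the same region by different routes.

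Let $F_1,\dots,F_N$ be flats with union $F$. Let $T\subset F$ have at most one element in each $F_k$. The \emph{junction set} of these data is the set $\Omega$ defined, for $y\geq0$, by
\[
\cC(x+yi)=\begin{cases}
\cC,& 0\le y<1,\\
F_k,& 1\le y\le2,\ \ k-1<x<k,\ \ k=1,\dots,N,\\
F,& 2<y<3,\\
T,& y\ge3,\\
\varnothing,&\text{otherwise},
\end{cases}
\]
and by $\cC(\bar z)=-\cC(z)$. Each $D_I$ is open, connected and contains $\R$, so $\Omega$ is an st-domain. We call a family $(v_K)_{K\in F}$ in $V$ \emph{admissible} if it vanishes on $T$ and, for each $k$, there are $a_k,b_k\in V$ with $v_K=a_k+Kb_k$ for all $K\in F_k$.

\begin{prop}\label{pr-junction}
A junction set is path-symmetric. It is saturated if and only if for each $I\in F\setminus T$ there is an admissible family with $v_I\ne0$.
\end{prop}

\begin{proof}
(i) A path from $\R$ which reaches $\{y>2\}$ passes through a point where $\cC(z)$ is empty or equal to some $F_k$. The sets $F\cap F_k$ and $T\cap F_k$ are flats. The same holds in the lower half-plane. Hence $\cC(\gamma)$ is an intersection of flats whenever $\gamma(0)\in\R$.

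(ii) Let $M:=\sum_k\cN(F_k)$. We claim that $\cR_z=M$ when $2<\im z<3$. Carrying $\cN(F_k)$ through the $k$-th rectangle gives $M\subset\cR_z$. For the converse, put $\cR'_z:=\cN(\cC(z))$ if $\im z\le2$, and $\cR'_z:=M\cap\Lambda(\cC(z))$ if $\im z>2$. If $\rho\neq0$ and $D_\rho$ meets the line $y=2$, then $\rho$ is supported in some $F_k$, and so $\rho\in M$ if and only if $\sm\rho=0$. Hence $(\cR'_z)$ satisfies (R1) and (R2), and the claim follows.

(iii) We show that $\Omega$ fails to be saturated if and only if
\begin{equation}\label{eq-bad}
\Lambda_I\subset M+\Lambda(T)\qquad\text{for some }I\in F\setminus T.
\end{equation}
If \eqref{eq-bad} holds, the segment from $5i/2$ to $3i$ violates \eqref{eq-sat}. Conversely, take $I,\gamma,t_0$ as in Proposition \ref{pr-exit} and let $w=\gamma(t_0)$. Then $I\in\cC^{\ker}(\cC(w))\setminus\cC(w)$, so $\cC(w)$ is not a flat and $|\im w|>2$. As $w\in\partial D_I$, we get $|\im w|=3$. By Proposition \ref{pr-rel}(iii) we may assume $\im w=3$. Then $\cC(\gamma)\subset T$, $I\in F\setminus T$, and $2<\im\gamma(t)<3$ for $t<t_0$ close to $t_0$. Proposition \ref{pr-exit} and (ii) give \eqref{eq-bad}.

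By Proposition \ref{pr-dual}(ii), the admissible families are the functionals on $\Lambda(F)$ which annihilate $M+\Lambda(T)$. This completes the proof.
\end{proof}

\begin{prop}\label{pr-comm}
If $\cC$ contains commuting elements $I\ne\pm J$, then some junction set is not saturated.
\end{prop}

\begin{proof}
Take $F_1=\cC^{\ker}(\{I,J\})$, $F_2=\cC^{\ker}(\{I,-J\})$ and $T=\{J,-J\}$. We have $(I-J)(I+J)=(I+J)(I-J)=0$. If $b\ne0$ is in the image of $I+J$, then $(-Jb,b)$ lies in $\ker(1,I)\cap\ker(1,J)$ but not in $\ker(1,-J)$. Thus $-J\notin F_1$, and likewise $J\notin F_2$. For an admissible family, $v_I=(I-J)b_1=(I+J)b_2$. Hence $(I\pm J)v_I=0$, and $v_I=0$.
\end{proof}

We pass to sedenions. We use the standard basis $e_0=1,e_1,\dots,e_{15}$, and we write $s$ for $L_s$. Let $\mathbb H=\spn(1,e_1,e_2,e_3)$. The subalgebra $\mathbb O':=\mathbb H+\mathbb He_8$ is a copy of the octonions. For a unit quaternion $p$ put
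\[
\ell(p):=\{\cos\theta\,\kappa_\theta+\sin\theta\,\kappa_\theta e_8:\ \theta\in[0,\pi)\}\subset\mathbb O',
\quad \kappa_\theta:=p(\cos\theta\,e_1+\sin\theta\,e_2)\bar p .
\]
We use the following facts from \cite[Propositions 4.1, 4.8, 4.9 and 6.6]{DJRS-sed}; see also \cite{Mor}.
\begin{enumerate}
\item[(F1)] $\ell(p)$ is a closed curve in $\cC_\fS$ and a flat. A slice-unit of the form $\cos\theta\,\kappa+\sin\theta\,\kappa e_8$, with $\theta\in[0,\pi)$ and $\kappa$ an imaginary unit of $\mathbb O$, determines $\theta$ and $\kappa$.
\item[(F2)] If $I\ne J$ lie in $\ell(p)$, then $\dim_\R\ker(I-J)=4$. If $K\in\cC_\fS\setminus\ell(p)$, then $(I,J,K)$ is a slice-solution, that is, $\ker(I-J)\cap\ker(I-K)=\{0\}$.
\end{enumerate}
We also recall that $L_s$ is skew-symmetric when $s\in\fS$ is imaginary.

\begin{prop}\label{pr-polygon}
For each odd $N\ge5$ there are curves $\ell_k=\ell(p_k)$, $k\in\mathbb Z/N\mathbb Z$, such that $\ell_{k-1}\cap\ell_k$ is a single point $I_k$, and $\ell_k\cap\ell_l=\varnothing$ for $l\ne k,k\pm1$.
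\end{prop}

\begin{proof}
By (F1), the common points of $\ell(p)$ and $\ell(p')$ correspond to the $\theta\in[0,\pi)$ for which $\cos\theta\,e_1+\sin\theta\,e_2$ commutes with $\bar pp'$. Suppose that $\bar pp'\notin\R$. Then there is exactly one common point if the $e_3$-component of $\bar pp'$ vanishes, and there is none otherwise.

Choose $a,b>0$ with $a^2+b^2=1$ and $a^2=2b^2\cos(2\pi/N)$, and set
\[
p_k:=a\exp(t_ke_3)+b\,e_1\exp(-2t_ke_3),\qquad t_k:=2\pi k/N .
\]
Let $l\neq k$ and $\tau:=t_l-t_k$. Since $N$ is odd, $\sin\tau\ne0$. We have
\[
\bar p_kp_l\in a^2\exp(\tau e_3)+b^2\exp(-2\tau e_3)+\spn(e_1,e_2).
\]
The real part of this unit quaternion has modulus less than $1$, so $\bar p_kp_l\notin\R$. Its $e_3$-component is $2b^2\sin\tau\,(\cos(2\pi/N)-\cos\tau)$, which vanishes exactly when $l=k\pm1$.
\end{proof}

No point lies on three of these curves, so the points $I_k$ are distinct. Choose
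\begin{equation}\label{eq-Jk}
J_k\in\ell_k\setminus\{I_k,I_{k+1}\}\qquad\text{with}\qquad|I_{k+1}-J_k|<|I_k-J_k|,
\end{equation}
and let $T=\{J_1,\dots,J_N\}$. Then $T\cap\ell_k=\{J_k\}$.

\begin{prop}\label{pr-sed}
The junction set of $\ell_1,\dots,\ell_N$ and $T$ is not saturated. Its trace on $\cW_{\cC'}$ is saturated whenever $\cC'$ omits one of $I_1,\dots,I_N$.
\end{prop}

\begin{proof}
(i) An admissible family has the form $v_K=(K-J_k)b_k$ for $K\in\ell_k$. Thus $v_{I_k}$ lies in the images of both $I_k-J_k$ and $I_k-J_{k-1}$. These operators are skew-symmetric. By (F2) their kernels have dimension $4$ and meet trivially. So the intersection of their images has dimension $8$. It contains $\mathbb O'$, because $\mathbb O'$ is a division algebra. Hence $v_{I_k}\in\mathbb O'$ for every $k$.

The operators $K-J_k$, $K\in\ell_k$, preserve $\mathbb O'$ and its orthogonal complement. If $b_k'$ is the orthogonal projection of $b_k$ on $\mathbb O'$, it follows that
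\[
v_{I_k}=(I_k-J_k)b_k',\qquad v_{I_{k+1}}=(I_{k+1}-J_k)b_k'.
\]
The norm is multiplicative on $\mathbb O'$. By \eqref{eq-Jk} we get $|v_{I_{k+1}}|=c_k|v_{I_k}|$ with $c_k<1$. Going once around the chain gives $v_{I_1}=0$. By Proposition \ref{pr-junction}, the set is not saturated.

(ii) We may assume that $I_1\notin\cC'$. The trace is the junction set of the flats $\ell_k\cap\cC'$ of $\cC'$ and of $T\cap\cC'$. Put $b_1=1$, and define non-zero $b_2,\dots,b_N\in\mathbb O'$ successively by
\[
(I_k-J_k)b_k=(I_k-J_{k-1})b_{k-1}.
\]
Then $v_K:=(K-J_k)b_k$, $K\in\ell_k\cap\cC'$, is a well-defined admissible family, and it vanishes only on $T$. Proposition \ref{pr-junction} applies again.
\end{proof}

\begin{prop}\label{pr-CD}
For every $r\geq4$, some junction set in the slice cone of $A_r$ is not saturated.
\end{prop}

\begin{proof}
Write $A_{j+1}=A_j+A_je$. For imaginary $s\in A_j$ we have $s(c+de)=sc+(ds)e$ and $\overline{ds}=-s\bar d$. So, in the coordinates $(c,\bar d)$, left multiplication by $s$ is $L_s\oplus(-L_s)$. By induction, there are fixed coordinates on $A_r$ in which every imaginary $s\in\fS$ acts as a direct sum of copies of $L_s$ and $-L_s$. In particular $\cC_\fS\subset\cC_{A_r}$.

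Let $F_k:=\cC_{A_r}^{\ker}(\ell_k)$, and keep $T$. Testing on pairs in $\fS^2\subset A_r^2$ shows that $F_k\cap\cC_\fS=\ell_k$. Hence $T\cap F_k=\{J_k\}$. Each component of an admissible family, restricted to $\bigcup_k\ell_k$, is admissible for the data of Proposition \ref{pr-sed}. Therefore $v_{I_1}=0$.
\end{proof}

\section{Sheaves with unique continuation}\label{sc-sheaf}

This section contains the analysis. Let $\sF$ be a sheaf of complex vector spaces on $\CC$. We write $s(z)\in\sF_z$ for the germ of a section $s$, and we assume:
\begin{enumerate}
\item[(S1)] a section over a connected open set is zero if one of its germs is zero;
\item[(S2)] there are countably many local sections, called generators, whose germs span every stalk.
\end{enumerate}
Condition (S1) makes the \'etale space Hausdorff. So the continuation of a germ along a path is unique when it exists, and the monodromy theorem holds.

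Let $\sO$ be the sheaf of holomorphic functions. Let $\cH(\sF)$ be the space of $\CC$-linear sheaf maps $\varphi:\sF\to\sO$, with the seminorms $\sup_K|\varphi(s)|$, where $K$ is a compact subset of the domain of a section $s$. Evaluation on the generators identifies $\cH(\sF)$ with a closed subspace of a countable product of spaces $\sO(U)$. Hence it is a Fr\'echet space. The operator $\partial=d/dz$ acts on it by $(\partial\varphi)(s):=\varphi(s)'$.

\begin{thm}\label{thm-sheaf}
Let $X\subset\cH(\sF)$ be a closed real subspace with $X+iX=\cH(\sF)$ and $\partial X\subset X$. Then there is $\varphi\in X$ with the following property: whenever $e\in\sF_z$ and $\varphi(e)$ continues analytically along a path starting at $z$, the germ $e$ continues along that path in $\sF$.
\end{thm}

{\bf Notation}. A \emph{chart} $(U,P)$ consists of an open disc $U$ and a finite-dimensional space $P$ of sections over $U$. By (S1), $P$ injects into $\sF_z$ for each $z\in U$. We use this to identify subspaces of different stalks with subspaces of $P$.

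A subsheaf $\sG\subset\sF$ is \emph{bounded} if
\begin{equation}\label{eq-bounded}
\sG_z=\spn\{s_j(z):z\in Q_j\},\qquad z\in\CC,
\end{equation}
where $Q_1,\dots,Q_m$ are open squares with sides parallel to the axes, and $s_j$ is a section of $\sF$ on a neighborhood of the closure $\overline{Q_j}$. Such a $\sG$ satisfies (S1) and (S2). Finite sums of bounded subsheaves are bounded, and $\sF$ is the sum of countably many of them.

\begin{defn}
A \emph{filling} of a bounded subsheaf $\sG$ is a family of subspaces $\sT_z\subset\sF_z$, $z\in\CC$, with the following properties. First, $\sT_z=0$ for large $|z|$. Second, each point has a neighborhood carrying finitely many sections $t_\nu$ such that $\sT_w=\sG_w+\spn_\nu t_\nu(w)$ throughout that neighborhood.
\end{defn}

\begin{prop}\label{pr-hull}
For each bounded subsheaf $\sG$ there is a bounded subsheaf $\widehat\sG\supset\sG$ which contains every filling of $\sG$.
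\end{prop}

\begin{proof}
Let $\sG$ be as in \eqref{eq-bounded}. Let $\sT$ be a filling and $d(z):=\dim\sT_z/\sG_z$. Fix $z$, and take a chart $(U,P)$ around $z$ which contains the $t_\nu$ and the $s_j$ with $z\in\overline{Q_j}$. If $U$ is small, then $\sG_w\supset\sG_z$ and $\sT_w=\sG_w+\sT_z$ in $P$, for all $w\in U$. Thus $d(z)-d(w)=\dim\big((\sT_z\cap\sG_w)/\sG_z\big)$, and
\begin{equation}\label{eq-jump}
0\le d(z)-d(w)\le\#\{j:w\in Q_j,\ z\notin Q_j\},\qquad w\in U.
\end{equation}

The lines containing the sides of the squares divide $\CC$ into finitely many connected cells, of dimension $0$, $1$ or $2$. On each cell the set $\{j:z\in Q_j\}$ is constant, so $d$ is constant by \eqref{eq-jump}. Move along a horizontal line from left to right. Initially $d=0$. By \eqref{eq-jump}, $d$ can increase only at a point where we leave some squares, and by at most their number. Each square is left at most once. Hence $d\le m$ everywhere.

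We can therefore choose a filling $\sT^*$ for which the sum of the values of $d$ over the cells is maximal. For any filling $\sT$, the sum $\sT+\sT^*$ is a filling, so $\sT\subset\sT^*$ by maximality. Finally, take a closed disc outside which $\sT^*$ vanishes. Cover it by finitely many small squares, such that near the closure of each one $\sT^*$ is spanned by $\sG$ and finitely many sections. These sections and the $s_j$ define $\widehat\sG$.
\end{proof}

A \emph{density} of $\sF$ is a compactly supported map $z\mapsto u(z)\in\sF_z$ which, near each point, is a smooth $P$-valued function for some chart $(U,P)$. By (S1), $\db u$ is a well-defined density, where $\db=\partial/\partial\bar z$. For $\varphi\in\cH(\sF)$, the function $\varphi(u):z\mapsto\varphi(u(z))(z)$ belongs to $C_c^\infty(\CC)$, and $\db\varphi(u)=\varphi(\db u)$. Integrating with respect to area, we set
\begin{equation}\label{eq-stokes}
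\langle u,\varphi\rangle:=\int_\CC\varphi(u),\qquad\text{so that}\qquad\langle\db u,\varphi\rangle=0.
\end{equation}
The same definitions apply to a bounded subsheaf $\sG$, using charts made of sections of $\sG$. By a partition of unity, the densities of $\sG$ are the sums $\sum_jh_js_j$ with $h_j\in C^\infty_c(Q_j)$, and each density of $\sF$ is a density of some bounded subsheaf.

Every continuous linear functional on $\cH(\sG)$ has the form $\langle u,\cdot\rangle$ for a density $u$ of $\sG$. Indeed, by the Hahn--Banach and Riesz theorems it is given by compactly supported measures on the $Q_j$. By the mean value property, these may be convolved with a radial mollifier.

\begin{prop}\label{pr-support}
Let $\sG$ be bounded and let $u$ be a density of $\sF$. If $\db u$ is a density of $\sG$, then $u$ is a density of $\widehat\sG$.
\end{prop}

\begin{proof}
Let $\sT_z$ be the smallest subspace of $\sF_z$ which contains $\sG_z$ and which, read in a chart, contains all the values of $u$ near $z$. Fix $z$. Take a chart $(U,P)$ around $z$ such that $u$ is $P$-valued, $\db u$ is $\sG_z$-valued, and $\sG_z\subset\sG_w\subset P$ for $w\in U$. Then the map $U\to P/\sG_z$ induced by $u$ is holomorphic. So, if a subspace of $P$ containing $\sG_z$ contains the values of $u$ near one point of $U$, it contains all of $u(U)$. It follows that $\sT_w=\sG_w+\sT_z$ for $w\in U$. Hence $\sT$ is a filling, and $\sT_z\subset\widehat\sG_z$. The elements of $\sT_z\subset P$ are then sections of $\widehat\sG$ near $z$, as required.
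\end{proof}

\begin{prop}\label{pr-L2}
Let $\sK$ be bounded, and let $\mu$ be a density of $\sK$ with $\langle\mu,\varphi\rangle=0$ for all $\varphi\in\cH(\sK)$. Then $\mu=\db u$ for a density $u$ of $\sF$.
\end{prop}

\begin{proof}
(i) We first choose norms. Let $\sK$ be given by $(s_j,Q_j)$, and put $Q:=\bigcup_j\overline{Q_j}$. Cover $Q$ by finitely many discs $U_k$, so small that $s_j$ is defined on $U_k$ whenever $Q_j\cap U_k\ne\varnothing$. These $s_j$ span a chart $(U_k,P_k)$ with $\sK_z\subset P_k$ for $z\in U_k$. Fix Hermitian norms $|\cdot|_k$ on $P_k$, and real functions $\chi_k\in C_c^\infty(U_k)$ with $\sum_k\chi_k^2\ge1$ on $Q$. Put
\[
|e|^2:=\sum_k\chi_k(z)^2|e|_k^2,\qquad e\in\sK_z .
\]
For $z\in U_k\cap U_l$, the pair of norms $|\cdot|_k,|\cdot|_l$ on $\sK_z$ depends only on the set $\{j:z\in Q_j\}$. There are finitely many such sets. So $|\cdot|_k$ and $|\cdot|$ are equivalent on $\sK_z$, uniformly for $z\in U_k$.

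Let $\mathbf L$ be the space of maps $z\mapsto u(z)\in\sK_z$, modulo null sets, whose restriction to each $U_k$ lies in $L^2(U_k,P_k)$. It is a Hilbert space with $\|u\|^2=\int|u|^2$.

(ii) We prove that there is $C$ such that
\begin{equation}\label{eq-est}
\|\psi\|\le C\|\db\psi\|\qquad\text{for all densities }\psi\text{ of }\sK.
\end{equation}
For $\tau>0$ and $h\in C_c^\infty(\CC)$ one has
\[
\tau\int|h|^2e^{\tau|z|^2}\le\int|\db h|^2e^{\tau|z|^2},
\]
see \cite{Hor}. Indeed, for $g=he^{\tau|z|^2/2}$ and $A=\db-\tau z/2$ we have $[A^*,A]=\tau$, so the right-hand side is $\int|Ag|^2=\int|A^*g|^2+\tau\int|g|^2$. Apply this inequality to the $P_k$-valued functions $\chi_k\psi$ and add. By (i),
\[
\tau\int|\psi|^2e^{\tau|z|^2}\le2\int|\db\psi|^2e^{\tau|z|^2}+c\int|\psi|^2e^{\tau|z|^2},
\]
with $c$ independent of $\tau$ and $\psi$. Taking $\tau=c+1$ gives \eqref{eq-est}, since $Q$ is bounded.

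(iii) Let $v\in\mathbf L$ be orthogonal to $\db\psi$ for all densities $\psi$ of $\sK$. Let $g_j(z):=(s_j(z),v(z))$, $z\in Q_j$, where the inner product of $\sK_z$ is linear in the first argument. Taking $\psi=hs_j$ gives $\int g_j\,\db h=0$ for $h\in C_c^\infty(Q_j)$. By Weyl's lemma, $g_j$ agrees almost everywhere with a holomorphic function. These holomorphic functions satisfy every local linear relation satisfied by the $s_j|_{Q_j}$. So they define $\varphi\in\cH(\sK)$, and $(\mu,v)_{\mathbf L}=\langle\mu,\varphi\rangle=0$.

Hence $\mu=\lim\db\psi_n$ in $\mathbf L$ for some densities $\psi_n$ of $\sK$. By \eqref{eq-est}, $\psi_n$ converges to some $u\in\mathbf L$. On $U_k$ we have $\db u=\mu$ in the sense of $P_k$-valued distributions. So $u$ agrees almost everywhere with a smooth function $u_k:U_k\to P_k$. On the connected set $U_k\cap U_l$, both $u_k$ and $u_l$ take values in the finite-dimensional space of sections $P_k+P_l$, and they coincide by continuity. They vanish outside $Q$. Extended by zero, they form the required density of $\sF$.
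\end{proof}

\begin{prop}\label{pr-global}
If $\nu$ is a density of $\sF$ with $\langle\nu,\varphi\rangle=0$ for all $\varphi\in\cH(\sF)$, then $\nu=\db u$ for a density $u$ of $\sF$.
\end{prop}

\begin{proof}
Choose bounded subsheaves $\sG_1\subset\sG_2\subset\cdots$ with union $\sF$, such that $\nu$ is a density of $\sG_1$ and $\widehat\sG_k\subset\sG_{k+1}$.

Suppose that a density $\mu$ of $\sG_k$ annihilates $\cH(\sG_{k+2})$. By Propositions \ref{pr-L2} and \ref{pr-support}, $\mu=\db u$ for a density $u$ of $\sG_{k+1}$. By \eqref{eq-stokes}, $\mu$ annihilates $\cH(\sG_{k+1})$. The Hahn--Banach theorem now shows that each element of $\cH(\sG_{k+1})$ can be approximated, in $\cH(\sG_k)$, by elements of $\cH(\sG_{k+2})$.

Let $d_l$ be a complete metric for $\cH(\sG_l)$. Let $\varphi_2\in\cH(\sG_2)$ and $\varepsilon>0$. For $k\geq1$, choose successively $\varphi_{k+2}\in\cH(\sG_{k+2})$ with
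\[
d_l(\varphi_{k+2},\varphi_{k+1})<2^{-k}\varepsilon,\qquad l=1,\dots,k.
\]
The sequence converges in every $\cH(\sG_l)$. The limits define $\varphi\in\cH(\sF)$ with $d_1(\varphi,\varphi_2)\le\varepsilon$. Since $\varepsilon$ is arbitrary, $\langle\nu,\varphi_2\rangle=0$. Thus Proposition \ref{pr-L2} applies with $\sK=\sG_2$.
\end{proof}

The next result expresses the holomorphic convexity of $\sF$.

\begin{prop}\label{pr-convex}
For each continuous seminorm $p$ on $\cH(\sF)$ there is a bounded subsheaf $\sK$ with the following property. If $e\in\sF_w$, and there is $C_e$ such that $|\varphi(e)(w)|\le C_e\,p(\varphi)$ for all $\varphi\in\cH(\sF)$, then $e\in\sK_w$.
\end{prop}

\begin{proof}
There is a bounded subsheaf $\sG$ such that $p(\varphi)$ is dominated by a continuous seminorm of $\varphi|_\sG\in\cH(\sG)$. We take $\sK=\widehat\sG$. Given $e$, the Hahn--Banach theorem yields a density $\mu$ of $\sG$ with $\varphi(e)(w)=\langle\mu,\varphi\rangle$ for all $\varphi\in\cH(\sF)$.

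Let $t$ be a section on a disc $U$ around $w$ with $t(w)=e$. Take $\chi\in C_c^\infty(U)$ equal to $1$ near $w$, and let $h:=-\db\chi/(\pi(z-w))$. By the Cauchy--Pompeiu formula, $\varphi(e)(w)=\langle ht,\varphi\rangle$. Proposition \ref{pr-global} gives a density $u$ with $\db u=ht-\mu$. The density $u':=\chi t+\pi(z-w)u$ satisfies
\[
\db u'=-\pi(z-w)\mu,\qquad u'(w)=e .
\]
By Proposition \ref{pr-support}, $u'$ is a density of $\widehat\sG$. Hence $e\in\widehat\sG_w$.
\end{proof}

\begin{prop}\label{pr-disc}
Let $B$ be an open disc, $z\in B$ and $e\in\sF_z$. Suppose that $\varphi(e)$ extends to a bounded holomorphic function on $B$ for every $\varphi\in\cH(\sF)$. Then $e$ extends to a section on a neighborhood of $\overline B$.
\end{prop}

\begin{proof}
Let $p(\varphi)$ be the supremum on $B$ of the modulus of the extension. This seminorm is continuous by the closed graph theorem. Let $\sK$ be given by Proposition \ref{pr-convex}. Since $\sK$ is bounded, there is $\varepsilon>0$ such that, for all $w$, every element of $\sK_w$ extends to a section of $\sF$ on the disc $B(w,\varepsilon)$.

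If $e'\in\sF_w$ is a continuation of $e$ along a path in $B$, then $|\varphi(e')(w)|\le p(\varphi)$. So $e'\in\sK_w$, and $e'$ extends to $B(w,\varepsilon)$. It follows that $e$ continues along every path in $B$. By the monodromy theorem it extends to a section $s$ on $B$. The extensions of the germs $s(w)$ to $B(w,\varepsilon)$, $w\in B$, agree with $s$ on $B(w,\varepsilon)\cap B$. They agree with each other, since a non-empty intersection of two such discs is connected and meets $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sheaf}]
Call a disc rational if its center lies in $\mathbb Q+i\mathbb Q$ and its radius is rational. Consider the countably many triples $(B,B',P)$, where $B'\subset B$ are rational discs and $(B',P)$ is a chart spanned by finitely many generators. Fix such a triple. Write $P=P_0\oplus P_1$, where $P_0$ consists of the sections which extend to a neighborhood of $\overline B$. Let $\mathcal E\subset\sO(B')$ consist of the functions which extend holomorphically to a neighborhood of $\overline B$. Each $\varphi$ induces a linear map
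\[
\dot\varphi:P_1\longrightarrow\sO(B')/\mathcal E .
\]
We show that $\{\varphi\in X:\dot\varphi\text{ is injective}\}$ is a dense $G_\delta$ subset of $X$.

(i) Its complement is the union, over $n\geq1$, of the sets of those $\varphi\in X$ for which some unit vector $s\in P_1$ has the following property: $\varphi(s)$ extends to the $1/n$-neighborhood of $B$, with modulus at most $n$. These sets are closed, by Montel's theorem and the compactness of the unit sphere of $P_1$.

(ii) We construct $\varphi_0\in X$ with $\dot\varphi_0$ injective. By Proposition \ref{pr-disc} and $X+iX=\cH(\sF)$, the kernels of the maps $\dot\varphi$, $\varphi\in X$, have zero intersection. Since $\dim P_1<\infty$, the same is true for finitely many $\varphi_1,\dots,\varphi_r\in X$.

The $\CC[\partial]$-module $\sO(B')/\mathcal E$ is torsion-free. Indeed, a solution of a linear differential equation with constant coefficients extends to any disc on which the right-hand side is holomorphic. So the submodule generated by the spaces $\dot\varphi_k(P_1)$ is free of finite rank. In a basis of it, the coordinates of all $\dot\varphi_k(s)$, $s\in P_1$, are polynomials in $\partial$ of degree less than some $d$. Put
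\[
\varphi_0:=\sum_{k=1}^r\partial^{kd}\varphi_k\in X .
\]
The terms of $\dot\varphi_0(s)$ involve disjoint ranges of degrees. So $\dot\varphi_0(s)=0$ implies $\dot\varphi_k(s)=0$ for all $k$, and hence $s=0$.

(iii) Let $\varphi\in X$. The maps $\dot\varphi+t\dot\varphi_0$, $t\in\R$, take values in a fixed finite-dimensional space. One of their minors of order $\dim P_1$ is a non-zero polynomial in $t$. So they are injective for all small $t\ne0$, which proves density.

By Baire's theorem there is $\varphi\in X$ such that $\dot\varphi$ is injective for all triples. Let $e\in\sF_z$, and suppose that $\varphi(e)$ extends holomorphically to a disc $B_0\ni z$. Let $B$ be a rational disc with $z\in B$ and $\overline B\subset B_0$. There is a triple $(B,B',P)$ with $z\in B'$ and $e=s(z)$ for some $s\in P$. Since $\varphi(s)\in\mathcal E$ and $\varphi(P_0)\subset\mathcal E$, injectivity gives $s\in P_0$. So $e$ extends to each such $B$, and hence to $B_0$. Applying this to a chain of discs along a path proves the theorem.
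\end{proof}

\section{The domains of slice regularity}\label{sc-proof}

We now attach a sheaf to an st-domain $\Omega$. The spaces $\Lambda(\cC(z))$ are the stalks of a subsheaf of the constant sheaf $\Lambda(\cC)$, because each $D_\rho$ is open. By (R2), so are the spaces $\cR_z$. Let $\sF$ be the quotient sheaf,
\[
\sF_z=\Lambda(\cC(z))/\cR_z .
\]
Each $\rho\in\Lambda(\cC)$ defines a section $[\rho]$ on $D_\rho$, and every section is locally of this form.

\begin{prop}\label{pr-F}
The sheaf $\sF$ satisfies {\upshape(S1)} and {\upshape(S2)}.
\end{prop}

\begin{proof}
By (R2), the zero set of $[\rho]$ is a union of components of $D_\rho$. This gives (S1).

Suppose that a component $G$ of some $D_I$ misses $\R$. Then $G^I$ is open and closed in $\Omega$, so $\Omega=G^I$, and bases of $\Lambda_I$ and $\Lambda_{-I}$ generate $\sF$.

Suppose now that all these components meet $\R$. Consider the countably many pairs $(\gamma,B)$, where $B$ is a rational disc and $\gamma$ is a polygonal path with vertices in $\mathbb Q+i\mathbb Q$, running from $\Omega\cap\R$ to the center of $B$. For each pair let $S=\{J:\gamma\cup B\subset D_J\}$, and choose a finite set $S'\subset S$ with $\sm\Lambda(S')=\sm\Lambda(S)$. We claim that bases of the spaces $\Lambda_J$, for $J$ in these finite sets, generate $\sF$. Let $z\in D_I$ and $\lambda\in\Lambda_I$. There is a pair with $z\in B$ and $\gamma\cup B\subset D_I$. Then $\lambda=\sm\rho$ for some $\rho\in\Lambda(S')$. By (R1) and (R2), $\lambda-\rho\in\cR_z$. This proves the claim.
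\end{proof}

By Proposition \ref{pr-rel}(iii), the formula
\[
\varphi^*([\rho])(z):=\overline{\varphi([\bar\rho])(\bar z)}
\]
defines a continuous conjugate-linear involution of $\cH(\sF)$, which commutes with $\partial$. Hence $X:=\{\varphi:\varphi^*=\varphi\}$ satisfies the hypotheses of Theorem \ref{thm-sheaf}.

\begin{prop}\label{pr-X}
For each $\varphi\in X$ there is $f\in\SR(\Omega)$ with $\varphi([\rho])=\rho[f]$ for all $\rho\in\Lambda(\cC)$.
\end{prop}

\begin{proof}
Define $g_I:D_I\to V$ by $\lambda\circ g_I=\varphi([\lambda])$ for $\lambda\in\Lambda_I$. From $\varphi^*=\varphi$ we get $g_I(z)=g_{-I}(\bar z)$. Let $x\in\Omega\cap\R$, $J\in\cC$ and $\lambda\in\Lambda_J$. Since $\Hom_\R(V,\CC)=\Lambda_I\oplus\Lambda_{-I}$, we can write $\lambda=\lambda'+\lambda''$ with $\lambda'\in\Lambda_I$ and $\lambda''\in\Lambda_{-I}$. By (R1),
\[
\lambda(g_J(x))=\lambda'(g_I(x))+\lambda''(g_{-I}(x))=\lambda(g_I(x)).
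\]
So $g_J(x)=g_I(x)$. Therefore $f(z^I):=g_I(z)$ is well defined on $\Omega$, and it is slice regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cont}]
Assume (c). By Proposition \ref{pr-rel}(ii), the functions $\rho^l[g]$ continue $\lambda\circ g_I$ along $\gamma$. So (c) implies (a), and (a) implies (b) for any $f$.

It remains to find $f$ such that (b) implies (c). The connected components of $\Omega$ are slice-open. By Proposition \ref{pr-rel}(iv) we may define $f$ on each of them separately, so we assume that $\Omega$ is an st-domain. Take $\varphi\in X$ from Theorem \ref{thm-sheaf}, and $f$ from Proposition \ref{pr-X}. If (b) holds and $\lambda\in\Lambda_I$, then $\varphi([\lambda])=\lambda\circ f_I$ continues along $\gamma$. Hence the germ $[\lambda](\gamma(0))$ continues along $\gamma$ in $\sF$. Sections are locally of the form $[\rho]$, so the compactness of $[0,1]$ gives (c).
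\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(i)$\Rightarrow$(ii) holds by definition.

(ii)$\Rightarrow$(iv) and (iii)$\Rightarrow$(iv). Suppose that $\Omega$ is not saturated, and take $I$, $\gamma$, $t_0$ and $\rho^\lambda$ from Proposition \ref{pr-exit}. Let $S\subset\cC(\gamma)$ be the union of the supports of the $\rho^\lambda$, which is finite. For $f\in\SR(\Omega)$, $\lambda\in\Lambda_I$ and $t<t_0$ we have
\begin{equation}\label{eq-forced}
\lambda\circ f_I=\rho^\lambda[f]\qquad\text{near }\gamma(t).
\end{equation}
Let $B\subset\bigcap_{J\in S}D_J$ be a disc centered at $\gamma(t_0)$ which misses $\R$. Choose $t<t_0$ with $\gamma(t)\in B$, and a disc $B_1\subset B\cap D_I$ around $\gamma(t)$. The equations $\lambda\circ\widetilde f_I=\rho^\lambda[f]$ define a slice regular function on the st-domain $B^I\not\subset\Omega$, equal to $f$ on $B_1^I$. So (ii) fails. Next, let $K=\bigcup_{J\in S}\gamma^J([0,1])$. By \eqref{eq-forced}, $\gamma(t)^I\in\widehat K$ for all $t<t_0$. These points tend to $\gamma(t_0)^I\notin\Omega$, so (iii) fails.

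(iv)$\Rightarrow$(iii). Let $K=\bigcup_lK_l^{I_l}$ be a finite union with $K_l\subset D_{I_l}$ compact. It meets finitely many components of $\Omega$, and locally constant functions show that $\widehat K$ meets no other component. Components of a saturated set are saturated, by Proposition \ref{pr-rel}(iv). So we may assume that $\Omega$ is an st-domain.

Let $p_0(\varphi)$ be the sum of the numbers $\sup_{K_l}|\varphi([\lambda])|$, over all $l$ and all $\lambda$ in a basis of $\Lambda_{I_l}$. Put $p(\varphi):=p_0(\varphi)+p_0(\varphi^*)$, and let $\sK$ be given by Proposition \ref{pr-convex}. After enlarging $\sK$, we may assume that it is given by sections $[\rho^j]$ and squares $Q_j$ with $\overline{Q_j}\subset D_{\rho^j}$. Choose $\varepsilon>0$ such that $B(z,\varepsilon)\subset D_{\rho^j}$ for all $j$ and all $z\in Q_j$.

Let $z^I\in\widehat K$ and $\lambda\in\Lambda_I$. Applying Proposition \ref{pr-X} to $(\varphi+\varphi^*)/2$ and $(\varphi-\varphi^*)/(2i)$, we find $C$ with $|\varphi([\lambda])(z)|\le Cp(\varphi)$ for all $\varphi\in\cH(\sF)$. Thus $[\lambda](z)\in\sK_z$. This germ is non-zero for $\lambda\neq0$, by Proposition \ref{pr-rel}(i). So $z\in\bigcup_jQ_j$, and
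\[
I\in\big[\{J:B(z,\varepsilon)\subset D_J\}\big]_z .
\]
Applying \eqref{eq-sat} to the segments starting at $z$, we obtain $B(z,\varepsilon)\subset D_I$. Hence $\{z:z^I\in\widehat K\}$ is bounded and has distance at least $\varepsilon$ from $\CC\setminus D_I$.

(iv)$\Rightarrow$(i). Take $f$ from Theorem \ref{thm-cont}. We first show that $\gamma\subset D_I$ whenever $\gamma(0)\in D_I$ and $f_I$ continues along $\gamma$. Choose chains $\rho_\lambda^l$ as in (c) for $\lambda$ in a basis of $\Lambda_I$, with a common subdivision. Suppose that
\[
\gamma([0,t_{l-1}])\subset D_I\qquad\text{and}\qquad\lambda-\rho_\lambda^{l-1}\in\cR_{\gamma(t_{l-1})}\ \text{ for all such }\lambda,
\]
which is true for $l=1$. Then $\lambda-\rho^l_\lambda\in\cR_{\gamma(t_{l-1})}$. Saturation gives $\gamma([t_{l-1},t_l])\subset D_I$, and (R2) gives $\lambda-\rho^l_\lambda\in\cR_{\gamma(t_l)}$. By induction, $\gamma\subset D_I$.

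Now let $\Omega_2$ be an st-domain, and let $\widetilde f\in\SR(\Omega_2)$ agree with $f$ on a non-empty slice-open set $\Omega_1\subset\Omega\cap\Omega_2$. Let $Y$ be the set of $q\in\Omega\cap\Omega_2$ such that $f=\widetilde f$ near $q$ in every slice through $q$. Then $Y\supset\Omega_1$. Let $B$ be a disc with $B^I\subset\Omega_2$, and suppose that $z^I\in Y$ for some $z\in B$. Then $\widetilde f_I$ continues $f_I$ along all segments in $B$ starting at $z$. So $B\subset D_I$, and $f_I=\widetilde f_I$ on $B$. Near a real point of $B$, the identity theorem gives $f=\widetilde f$ in the other slices too. Thus $B^I\subset Y$.

We have shown that each disc $B^I\subset\Omega_2$ lies in $Y$ or misses $Y$. Hence $Y$ and $\Omega_2\setminus Y$ are slice-open, and $\Omega_2=Y\subset\Omega$. So $\Omega$ is the domain of existence of $f$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor-perm} and \ref{cor-expl}]
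Combine Theorem \ref{thm-main} with Propositions \ref{pr-perm}, \ref{pr-fibre} and \ref{pr-nested}, and recall that saturated sets are path-symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sed}]
(i) Take an odd $N\ge5$ with $N>2m$. A subcone with at most $m$ slices has $\#\cC'\le2m$, so $\cC'$ omits one of the points $I_k$. The statement follows from Propositions \ref{pr-junction} and \ref{pr-sed} and Theorem \ref{thm-main}.

(ii) The algebras $A_1,A_2,A_3,\R_1,\R_2$ are division algebras, so Corollary \ref{cor-expl}(ii) applies to them. For $A_r$ with $r\ge4$, use Proposition \ref{pr-CD}. For $\R_r$ with $r\ge3$, let $e_1,e_2,e_3$ be three of the Clifford generators. Then $e_1$ and $e_2e_3$ are commuting imaginary units of the quadratic cone, and Proposition \ref{pr-comm} applies. In both cases we obtain a path-symmetric st-domain which is not saturated. By Theorem \ref{thm-main}, it is not a domain of slice regularity.
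\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} H. Behnke and K. Stein, \emph{Konvergente Folgen von Regularit\"atsbereichen und die Meromorphiekonvexit\"at}, Math. Ann. \textbf{116} (1939), 204--216.

\bibitem{CT} H. Cartan and P. Thullen, \emph{Zur Theorie der Singularit\"aten der Funktionen mehrerer komplexen Ver\"anderlichen}, Math. Ann. \textbf{106} (1932), 617--647.

\bibitem{CSS09} F. Colombo, I. Sabadini and D. C. Struppa, \emph{Slice monogenic functions}, Israel J. Math. \textbf{171} (2009), 385--403.

\bibitem{DJRS-new} X. Dou, M. Jin, G. Ren and I. Sabadini, \emph{A new approach to slice analysis via slice topology}, arXiv:2110.03752.

\bibitem{DJRS-exist} X. Dou, M. Jin, G. Ren and I. Sabadini, \emph{Domains of existence of slice regular functions in one quaternionic variable}, arXiv:2405.03394.

\bibitem{DJRS-sed} X. Dou, M. Jin, G. Ren and I. Sabadini, \emph{Convergence domains of sedenionic star-power series}, arXiv:2512.00600.

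\bibitem{DRS-ext} X. Dou, G. Ren and I. Sabadini, \emph{Extension theorem and representation formula in non-axially-symmetric domains for slice regular functions}, J. Eur. Math. Soc. \textbf{25} (2023), 3665--3694.

\bibitem{DRS-cone} X. Dou, G. Ren and I. Sabadini, \emph{A representation formula for slice regular functions over slice-cones in several variables}, arXiv:2011.13770.

\bibitem{GSt12} G. Gentili and C. Stoppato, \emph{Power series and analyticity over the quaternions}, Math. Ann. \textbf{352} (2012), 113--131.

\bibitem{GS07} G. Gentili and D. C. Struppa, \emph{A new theory of regular functions of a quaternionic variable}, Adv. Math. \textbf{216} (2007), 279--301.

\bibitem{GS10} G. Gentili and D. C. Struppa, \emph{Regular functions on the space of Cayley numbers}, Rocky Mountain J. Math. \textbf{40} (2010), 225--241.

\bibitem{GP11} R. Ghiloni and A. Perotti, \emph{Slice regular functions on real alternative algebras}, Adv. Math. \textbf{226} (2011), 1662--1691.

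\bibitem{GhSt} R. Ghiloni and C. Stoppato, \emph{Quaternionic slice regularity beyond slice domains}, arXiv:2312.13982.

\bibitem{Hor} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{Mal} B. Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier \textbf{6} (1956), 271--355.

\bibitem{Mor} G. Moreno, \emph{The zero divisors of the Cayley--Dickson algebras over the real numbers}, Bol. Soc. Mat. Mexicana (3) \textbf{4} (1998), 13--28.

\end{thebibliography}

\end{document}
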